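\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The second boundary value problem]{On the second boundary value problem for generated Jacobian equations and the method of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Jiang and Trudinger on globally smooth solutions of the second boundary value problem for generated prescribed Jacobian equations. An explicit formula provides an elliptic function satisfying the boundary condition exactly, and the linearized problem is invertible once the value at one point is fixed. The ordinary method of continuity then applies, without $g$-convexity theory, approximation of domains or degree theory. We also prove the required second derivative estimates, using a barrier which needs no monotonicity condition.
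\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\Omega$ and $\Omega^*$ be bounded domains in $\R^n$, carrying positive intensities $f$ and $f^*$ with
\begin{equation}\label{mass}
\int_\Omega f=\int_{\Omega^*}f^*.
\end{equation}
In geometric optics and optimal transportation one seeks a function $u$ for which a mapping of the form $Tu=Y(\cdot,u,Du)$ solves the second boundary value problem
\begin{equation}\label{BVP}
f^*(Tu)\,|\det DTu|=f\quad\text{in }\Omega,\qquad Tu(\Omega)=\Omega^*.
\end{equation}
As in \cite{T14,JT18}, $Y$ is determined by a generating function $g\in C^4(\Gamma)$. Here $\Gamma\subset\R^n\times\R^n\times\R$ is a domain whose fibres $I(x,y)=\{z\mid (x,y,z)\in\Gamma\}$ are intervals. We keep the customary names for the conditions on $g$.

\begin{itemize}
\item[{\bf A1}:] The mapping $(x,y,z)\mapsto(x,g,g_x)$ is one-to-one on $\Gamma$.
\item[{\bf A2}:] In $\Gamma$ we have $g_z<0$, and the matrix $E=g_{xy}-g_z^{-1}g_{xz}\otimes g_y$ is invertible.
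\end{itemize}
The mapping in A1 is then a $C^3$ diffeomorphism onto an open set $\cU$. We write its inverse as $(x,u,p)\mapsto(x,Y,Z)$, and put $A(x,u,p)=g_{xx}(x,Y,Z)\in C^2(\cU)$. The dual function $g^*$ is defined by $g(x,y,g^*(x,y,u))=u$. Differentiation gives $Y_p=E^{-1}$. Since $Tu$ is constant when $u=g(\cdot,y,z)$, we also have
\begin{equation}\label{Yid}
Y_{x_i}+p_iY_u+A_{ik}Y_{p_k}=0\quad\text{in }\cU.
\end{equation}
Hence, for any $C^2$ function $u$ whose one-jet $J_1[u]=(\cdot,u,Du)$ takes values in $\cU$,
\begin{equation}\label{DT}
DTu=E^{-1}w,\qquad w=w[u]:=D^2u-A(\cdot,u,Du).
\end{equation}
We call $u$ \emph{elliptic} if $w>0$. For such functions the equation in \eqref{BVP} has the Monge-Amp\`ere form
\begin{equation}\label{MA}
\det w=B(\cdot,u,Du),\qquad B=|\det E|\,\frac{f}{f^*\circ Y}.
\end{equation}
This is the equation $\det DTu=\psi$ of \cite{JT18}, where $|\psi|=f/f^*\circ Y$ and ellipticity forces $\psi$ to have the sign of $\det E$. Two further conditions are needed.

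\begin{itemize}
\item[{\bf A3w}:] $D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0$ whenever $\xi\cdot\eta=0$, at all points of $\cU$ with $x\in\bar\Omega$ and $Y\in\bar\Omega^*$.
\item[{\bf A5}:] There are an open interval $J_0$ and a constant $K_0$ such that, for all $x\in\bar\Omega$ and $y\in\bar\Omega^*$, we have $J_0\subset g(x,y,I(x,y))$, and $|g_x(x,y,z)|<K_0$ whenever $g(x,y,z)\in J_0$.
\end{itemize}

For $x\in\bar\Omega$ and $u\in J_0$, let
$$\cP(x,u)=\{p\mid (x,u,p)\in\cU,\ Y(x,u,p)\in\Omega^*\}.$$
By A5, $Y(x,u,\cdot)$ maps the closure of $\cP(x,u)$ diffeomorphically onto $\bar\Omega^*$. Given an interval $J\subset\subset J_0$, we say that $\Omega^*$ is \emph{uniformly $Y^*$-convex} with respect to $\Omega\times J$ if $\cP(x,u)$ is uniformly convex (convex, with positive boundary curvatures) for all $x\in\bar\Omega$, $u\in\bar J$. We say that $\Omega$ is \emph{uniformly $Y$-convex} with respect to $\Omega^*\times J$ if, for some $\delta_0>0$,
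\begin{equation}\label{Yconvex}
[D_i\gamma_j-D_{p_k}A_{ij}(x,u,p)\gamma_k]\tau_i\tau_j\ge\delta_0
\end{equation}
for all $x\in\partial\Omega$, $u\in J$, $p\in\cP(x,u)$ and unit tangent vectors $\tau$. Here $\gamma$ is the unit outer normal. Finally, $d$ denotes the diameter of $\Omega$, measured along paths in $\Omega$.

\begin{theorem}\label{Th}
Let $g\in C^4(\Gamma)$ satisfy A1, A2, A3w and A5. Let $\Omega$, $\Omega^*$ be bounded $C^4$ domains, respectively uniformly $Y$-convex and uniformly $Y^*$-convex with respect to each other and every interval $J\subset\subset J_0$. Let $f\in C^2(\bar\Omega)$, $f^*\in C^2(\bar\Omega^*)$ be positive and satisfy \eqref{mass}. Suppose that $x_0\in\Omega$ and $[a-K_0d,a+K_0d]\subset J_0$. Then \eqref{BVP} has an elliptic solution $u\in C^3(\bar\Omega)$ with $u(x_0)=a$ and range in $J_0$, and $Tu$ is a $C^2$ diffeomorphism of $\bar\Omega$ onto $\bar\Omega^*$.
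\end{theorem}

When $J_0$ is infinite there is always such a number $a$, so this contains the main theorem of Jiang and Trudinger \cite[Theorem 1.1]{JT18}. Their further hypotheses are not used. These are the dual injectivity condition A1*, and either the strict form A3 of A3w or one of the conditions A4w, A4*w, that $A$ be monotone in $u$.

Global regularity for the standard Monge-Amp\`ere equation is due to Delano\"e \cite{D}, Caffarelli \cite{C} and Urbas \cite{U}. Trudinger and Wang \cite{TW} extended it to optimal transportation under A3w, the weak form of a condition from \cite{MTW}. The proof in \cite{JT18} first obtains an elliptic function for an approximate target, by extension with envelopes of $g$-affine functions and mollification. It then perturbs the equation, applies degree theory with the estimates of \cite{JT14,LT16}, and passes to two limits. Rankin \cite{R21} adapted the degree argument to prescribe the value at a point. Trudinger \cite{T22} removed the monotonicity conditions by adding the strict convexity theory of \cite{GK,R21}. Thus the statement of Theorem \ref{Th} is close to known ones, and our contribution is the proof. It rests on three observations.

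\begin{enumerate}
\item A boundary layer $(e^{\kappa h}-1)/\kappa$ corrects an elliptic function $\bar u$ with $T\bar u(\bar\Omega)\subset\Omega^*$ to one which satisfies the boundary condition exactly.
\item The linearization of \eqref{BVP} is a divergence form equation with zero boundary flux, and its nonzero solutions cannot vanish in $\Omega$. So the inverse function theorem applies, whatever the dependence of $Y$ on $u$.
\item If a solution is compared at each point with an elliptic function of the \emph{same height}, the dependence of $A$ on $u$ drops out of the barrier calculation.
\end{enumerate}

Several ingredients are borrowed. Exponential layers are familiar from the Dirichlet problem \cite{CNS}. Elliptic perturbations of $g$-affine functions, and exponential barriers formed from them, come from \cite{JT14}. The second observation is an infinitesimal counterpart of Rankin's theorem that distinct solutions do not intersect \cite{R20}. In numerical work, a discrete linearization is inverted by fixing one value in \cite{GMT}, and a flux form of the linearized problem is used in \cite{ZZ}. Our estimates follow \cite{U,TW}, but avoid the dual problem and treat interior and tangential second derivatives with a single auxiliary function.

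Section \ref{S2} constructs the initial function. Section \ref{S3} proves the estimates which \cite{JT18} quotes from other papers. Section \ref{S4} carries out the method of continuity. The only results on elliptic equations that we quote are the linear theory \cite{GT} and the H\"older estimate for uniformly elliptic equations \cite{LT86}.

\section{Construction of an initial function}\label{S2}

From now on we assume the hypotheses of Theorem \ref{Th}. We put $J=[a-K_0d,a+K_0d]$ and
$$\cK=\{(x,u,p)\mid x\in\bar\Omega,\ u\in J,\ p\in\overline{\cP(x,u)}\},$$
a compact subset of $\cU$. For a function $H$ on $\cU$ we write $H[u]=H(\cdot,u,Du)$.

\subsection{The boundary condition}

Choose $\phi,\phi^*\in C^4(\R^n)$, negative in $\Omega$, $\Omega^*$ respectively and positive outside their closures, whose gradients on the boundaries are the unit outer normals. Set
$$G=\phi^*\circ Y\in C^3(\cU),\qquad \cH v=D^2v-A_{p_k}D_kv.$$
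Our convexity hypotheses say that, on $\cK$,
\begin{equation}\label{convex}
\cH\phi>0\ \text{ on }\gamma^\perp\ \text{ if }x\in\partial\Omega,\qquad G_{pp}>0\ \text{ on }G_p^\perp\ \text{ if }G=0.
\end{equation}
We will use the following elementary fact. If symmetric matrices $M$ and nonzero vectors $\nu$ vary continuously over a compact set and $M>0$ on $\nu^\perp$, then $M+\kappa\,\nu\otimes\nu>0$ for all large $\kappa$.

Call $u\in C^2(\bar\Omega)$ \emph{admissible} if
\begin{equation}\label{open}
u(x_0)=a,\qquad u(\bar\Omega)\subset J_0,\qquad J_1[u](\bar\Omega)\subset\cU,\qquad w[u]>0\ \text{ on }\bar\Omega,
\end{equation}
and $G[u]=0$ on $\partial\Omega$.

\begin{lemma}\label{Ldiffeo}
If $u$ is admissible, then $Tu$ is a diffeomorphism of $\bar\Omega$ onto $\bar\Omega^*$ and $J_1[u](\bar\Omega)\subset\cK$. Moreover $\beta=G_p[u]$ satisfies
\begin{equation}\label{chi}
D(G[u])=w\beta=\chi\gamma,\qquad \chi>0,\qquad \beta\cdot\gamma>0\qquad\text{on }\partial\Omega.
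\end{equation}
\end{lemma}

\begin{proof}
Being homeomorphic to a closed ball, $\bar\Omega^*$ is simply connected and its complement has no bounded component. By \eqref{DT}, $T=Tu$ is a local diffeomorphism. The bounded set $T(\Omega)\setminus\bar\Omega^*=T(\bar\Omega)\setminus\bar\Omega^*$ is both open and closed in $\R^n\setminus\bar\Omega^*$, and so is empty. Since $T(\Omega)$ is open, it lies in $\Omega^*$.

Thus $G[u]$ is negative in $\Omega$ and zero on $\partial\Omega$, where by \eqref{DT} its gradient is $w\beta\neq0$. This gives \eqref{chi}, since $\beta\cdot\gamma=\chi\,w^{-1}\gamma\cdot\gamma$. It also shows that $T:\bar\Omega\to\bar\Omega^*$ is a local homeomorphism at boundary points. By compactness $T$ is a covering map, and hence a bijection. Finally $|Du|<K_0$ by A5, so $u(\bar\Omega)\subset J$.
\end{proof}

\subsection{A family of elliptic functions}

The next lemma fills $\bar\Omega\times J$ with graphs of elliptic functions. One member of the family will yield our initial function, and the whole family will yield a barrier.

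\begin{lemma}\label{Lfamily}
There are a compact set $\Sigma\subset\bar\Omega\times\R$ and a $C^3$ function $U(x,z)$, defined near $\Sigma$, with the following properties.
\begin{itemize}
\item[(i)] On $\Sigma$ we have $U_z<0$, $U\in J_0$, $U_x\in\cP(x,U)$ and $U_{xx}>A(x,U,U_x)$.
\item[(ii)] For each $x\in\bar\Omega$ and $u\in J$ there is a unique $z$ with $(x,z)\in\Sigma$ and $U(x,z)=u$. It is a $C^3$ function of $(x,u)$.
\item[(iii)] For some $z_0$ we have $\bar\Omega\times\{z_0\}\subset\Sigma$ and $U(x_0,z_0)=a$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $y_0\in\Omega^*$ and a compact interval $J'\subset J_0$ containing $J$ in its interior. Put
$$\Sigma=\{(x,g^*(x,y_0,u))\mid x\in\bar\Omega,\ u\in J'\},\qquad z_0=g^*(x_0,y_0,a).$$
Along a path in $\Omega$ starting at $x_0$, the function $g(\cdot,y_0,z_0)$ remains defined, with gradient less than $K_0$, as long as its values stay in $J'$. By the definition of $J$, it follows that $\bar\Omega\times\{z_0\}\subset\Sigma$.

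With $g$ and its derivatives evaluated at $(x,y_0,z)$, define
$$U=g+\epsilon\mu|q|^2,\qquad \mu=-g_z,\qquad q=g_y/\mu-q_0,$$
where the constant vector $q_0$ is chosen so that $q(x_0,z_0)=0$. For small $\epsilon>0$, all the assertions except the last inequality in (i) follow from the $C^1$ closeness of $U$ to $g$ and the implicit function theorem.

For that inequality, let $\cA v=\cH v-A_uv$ be the linearization of $w[\,\cdot\,]$ at $g(\cdot,y_0,z)$. Differentiating the identity $w[g(\cdot,y,z)]=0$ in $y$ and $z$ gives $\cA\mu=\cA(\mu q_k)=0$. Since $D_iq_k=E_{ik}/\mu$, the product rule gives
$$\cA(\mu|q|^2)=2q_k\cA(\mu q_k)-|q|^2\cA\mu+2\mu\,Dq_k\otimes Dq_k=2EE^t/\mu.$$
Hence $w[U(\cdot,z)]=2\epsilon EE^t/\mu+o(\epsilon)$ uniformly on $\Sigma$, and this is positive for small $\epsilon$.
\end{proof}

\subsection{Correction at the boundary}

\begin{lemma}\label{Linitial}
There exists an admissible function $u_0\in C^3(\bar\Omega)$.
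\end{lemma}

\begin{proof}
Approximating $U(\cdot,z_0)$ in $C^2(\bar\Omega)$, we obtain $\bar u\in C^\infty(\bar\Omega)$ satisfying \eqref{open} and $T\bar u(\bar\Omega)\subset\Omega^*$. By A5 its range lies in $J$. For $x\in\partial\Omega$, the ray from $D\bar u(x)$ in the direction $\gamma(x)$ leaves the convex domain $\cP(x,\bar u(x))$ transversally, at a single point $D\bar u+s\gamma$. By the implicit function theorem $s\in C^3(\partial\Omega)$. Extend $s$ to a positive function in $C^3(\bar\Omega)$, and take $\eta\in C^\infty(\bar\Omega)$ with $\eta=1$ near $\partial\Omega$ and $\eta(x_0)=0$. We claim that
\begin{equation}\label{u0}
u_0=\bar u+\eta\,\frac{e^{\kappa h}-1}{\kappa},\qquad h=s\phi,
\end{equation}
is admissible for large $\kappa$. Clearly $u_0(x_0)=a$ and $u_0=\bar u+O(1/\kappa)$. On $\partial\Omega$ we have $u_0=\bar u$ and $Du_0=D\bar u+s\gamma$, so $G[u_0]=0$.

For $0\le t\le1$, let $M_t$ be the matrix $\cH h$ with coefficients evaluated at $(x,\bar u,D\bar u+tDh)$. When $x\in\partial\Omega$ these points lie in $\cK$ and $M_t=s\cH\phi$ on $\gamma^\perp$. By \eqref{convex} we can therefore fix $\kappa_0$, and then a closed boundary strip $S$ on which $\eta=1$, such that for $x\in S$ and $0\le t\le 1$ these points lie in $\cU$ and
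$$M_t+\kappa_0Dh\otimes Dh>0.$$
In $S$ we have $Du_0=D\bar u+\theta Dh$, where $\theta=e^{\kappa h}\in(0,1]$. So for large $\kappa$ the one-jet of $u_0$ lies in $\cU$ there, and
$$w[u_0]=w[\bar u]+\int_0^\theta(M_t+\kappa Dh\otimes Dh)\,dt+O(1/\kappa)>0.$$
Outside $S$ the function $h$ has a negative upper bound, so $u_0\to\bar u$ in $C^2$ there as $\kappa\to\infty$. This proves the claim.
\end{proof}

\section{Second derivative estimates}\label{S3}

In this section $u\in C^3(\bar\Omega)\cap W^{4,n}_{\rm loc}(\Omega)$ is an admissible solution of \eqref{MA}, and $b=\log B$. The positive constants $c$, $C$ and those in the $O$-terms depend only on $g,\Omega,\Omega^*,J$, the functions $U,\phi,\phi^*$ and a bound for the $C^2$ norm of $b$ on $\cK$. Coefficients are evaluated at $J_1[u]$ unless stated otherwise. We write $[w^{ij}]=w^{-1}$ and
$$\cW=\tr w,\qquad\cT=\tr w^{-1},\qquad Lv=w^{ij}(\cH v)_{ij}-b_{p_k}D_kv.$$
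Since $c\le\det w\le C$, we have $\cW,\cT\ge c$ and $\cW\le C\cT^n$.

For any $C^2$ function $H(x,u,p)$ we have, with constants depending also on $H$,
\begin{align}
D(H[u])&=wH_p+O(1),\label{H1}\\
D_{ij}(H[u])&=H_{p_k}D_kw_{ij}+H_{p_kp_l}w_{ki}w_{lj}+O(\cW),\label{H2}\\
L(H[u])&=H_{p_kp_l}w_{kl}+O(\cT).\label{H3}
\end{align}
These follow from the chain rule and $D^2u=w+O(1)$. For \eqref{H3} we also use that $Lx_k$, $Lu$ and $LD_ku$ are $O(\cT)$, the last by differentiation of the equation $\log\det w=b[u]$.

\subsection{Barriers}

Replace $\phi$ and $\phi^*$ by $(e^{\kappa\phi}-1)/\kappa$ and $(e^{\kappa\phi^*}-1)/\kappa$. This leaves their gradients on the boundaries unchanged. It adds $\kappa\,\gamma\otimes\gamma$ to $\cH\phi$ on $\partial\Omega$, and $\kappa\,G_p\otimes G_p$ to $G_{pp}$ where $G=0$. By \eqref{convex}, both matrices become positive for large $\kappa$, and $\det\cH\phi$ becomes as large as we please. As $w^{ij}(\cH\phi)_{ij}\ge n(\det\cH\phi/B)^{1/n}$, we may arrange that $w^{ij}(\cH\phi)_{ij}\ge2|b_p\cdot D\phi|$ near $\partial\Omega$. Thus, for a fixed $\delta>0$,
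\begin{align}
\cH\phi\ge cI,\quad L\phi\ge c\cT\qquad&\text{where }\phi\ge-\delta,\label{phi}\\
G_{pp}\ge cI,\quad |G_p|\ge c\qquad&\text{where }G[u]\ge-\delta.\label{G}
\end{align}
We also need a barrier in the whole of $\Omega$.

\begin{lemma}\label{Lbarrier}
There is $\varphi\in C^2(\bar\Omega)$ with $|\varphi|+|D\varphi|\le C$ and $L\varphi\ge c\cT-C$.
\end{lemma}

\begin{proof}
Using Lemma \ref{Lfamily}, define $\zeta$ by $U(x,\zeta(x))=u(x)$. At $(x,\zeta(x))$, put $m=-U_z$, $\bar p=U_x$ and $\bar w=U_{xx}-A(x,u,\bar p)$. Then $c\le m\le C$ and $\bar w\ge cI$. One differentiation gives $mD\zeta=\bar p-Du$, so $|D\zeta|\le C$. A second gives
$$m\cH\zeta=\bar w-w+R+\nu\otimes D\zeta+D\zeta\otimes\nu,$$
where $\nu=U_{xz}+\frac12U_{zz}D\zeta$ is bounded and
$$R=A(x,u,\bar p)-A(x,u,Du)-A_{p_k}(x,u,Du)(\bar p_k-D_ku).$$
The same value of $u$ occurs in all three terms of $R$, and the segment from $Du$ to $\bar p$ lies in $\overline{\cP(x,u)}$. So by Taylor's formula and A3w, we have $|R|\le C|D\zeta|^2$, and $R\ge0$ on $(D\zeta)^\perp$. Splitting a vector $\xi$ into components parallel and orthogonal to $D\zeta$, we get $R\xi\cdot\xi\ge-C|\xi||\xi\cdot D\zeta|$. Cauchy's inequality now yields
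$$\cH\zeta\ge cI-Cw-C\,D\zeta\otimes D\zeta.$$
For large $\kappa$, the function $\varphi=e^{\kappa\zeta}$ therefore satisfies $\cH\varphi\ge cI-Cw$, and the lemma follows.
\end{proof}

\subsection{Obliqueness}

\begin{lemma}\label{Loblique}
There is a constant $c_0>0$, with the same dependence as $c$, such that $\beta\cdot\gamma\ge c_0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $v=\beta\cdot D\phi-\kappa G[u]-\Lambda\phi$, which equals $\beta\cdot\gamma$ on $\partial\Omega$. Where both $\phi>-\delta$ and $G[u]>-\delta$, we have from \eqref{H3}, \eqref{phi} and \eqref{G}
$$Lv\le(C-c\kappa)\cW+(C+C\kappa-c\Lambda)\cT<0,$$
on choosing first $\kappa$ and then $\Lambda$ large. Elsewhere in $\Omega$ we have $v\ge\delta\min\{\kappa,\Lambda\}-C$, which we may assume exceeds $\max_{\partial\Omega}v$. So $v$ takes its minimum over $\bar\Omega$ at a point $\bar x\in\partial\Omega$. Since $\beta\cdot\gamma>0$, we have $D_\beta v\le0$ there, where $D_\beta=\beta\cdot D$.

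By \eqref{Yid}, $G_{x_i}+p_iG_u+A_{ik}G_{p_k}=0$. Differentiating this in $p_l$, we find
$$D_i\beta_l=G_{p_lp_k}w_{ki}-D_{p_l}A_{ik}\,\beta_k-\delta_{il}G_u.$$
Using \eqref{chi}, \eqref{phi} and \eqref{G}, we obtain at $\bar x$
\begin{align*}
0\ge D_\beta v&=(\cH\phi)\beta\cdot\beta+\chi\,G_{pp}\gamma\cdot\gamma-(G_u+\kappa\chi+\Lambda)\,\beta\cdot\gamma\\
&\ge(1+\chi)(c-C\beta\cdot\gamma).
\end{align*}
Hence $\beta\cdot\gamma\ge c/C$ at $\bar x$, which is its minimum point on $\partial\Omega$.
\end{proof}

\subsection{The global bound}

\begin{lemma}\label{LC2}
We have $cI\le w\le CI$ in $\bar\Omega$.
\end{lemma}

\begin{proof}
As $\det w\ge c$, it suffices to bound $M=\max_{\bar\Omega}\cW$. From $\cW\le C\cT^n$ and \eqref{H3} we have $L(G[u])\le CM^{1-1/n}\cT$. So by \eqref{phi}, for a large constant $C'$, the function $G[u]-C'M^{1-1/n}\phi$ is a supersolution of $L$ in $\{-\delta<\phi<0\}$. It is zero on $\partial\Omega$ and nonnegative where $\phi=-\delta$. It is therefore nonnegative in this strip, and
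\begin{equation}\label{chibound}
\chi\le C'M^{1-1/n}\quad\text{on }\partial\Omega.
\end{equation}
The lemma will follow once we show that
\begin{equation}\label{Mbound}
M\le C\big(1+\max_{\partial\Omega}\chi\big).
\end{equation}

We compare $w$ with a metric in which $\beta$ is normal to $\partial\Omega$. With $\sigma=G_p\cdot D\phi$, define
$$N(\xi)=|\sigma\xi-(\xi\cdot D\phi)G_p|^2+(\xi\cdot D\phi)^2+(c_0-\sigma)_+^3|\xi|^2.$$
This quadratic form has coefficients which are $C^2$ functions of $(x,u,p)$. It is positive definite, by its first two terms if $\sigma\ne0$ and by the last if $\sigma=0$. On $\partial\Omega$ the last term vanishes along $J_1[u]$, by Lemma \ref{Loblique}. There $\beta$ is orthogonal to the tangent space with respect to $N$, and also, by \eqref{chi}, with respect to $w$.

Writing $w_{\xi\xi}=w_{ij}\xi_i\xi_j$, let
$$V(x,\xi)=\log w_{\xi\xi}-\log N(\xi)+\kappa|Du|^2+\Lambda\varphi$$
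take its maximum over $x\in\bar\Omega$, $|\xi|=1$ at $(\bar x,\xi)$. Here $\varphi$ is given by Lemma \ref{Lbarrier}, and $\kappa$, $\Lambda$ are fixed in Case 1. Since $\xi$ maximizes $w_{\xi\xi}/N(\xi)$ at $\bar x$, we have $w_{\xi\xi}\ge c\cW$ there. Also $M\le C\cW(\bar x)$, with $C$ depending on $\kappa$ and $\Lambda$. We now regard $V$ as a function of $x$, with $\xi$ fixed.

\smallskip
\emph{Case 1: $\bar x\in\Omega$.} We first show, by the calculation of \cite[Section 3]{TW}, that
\begin{equation}\label{Pog}
L\log w_{\xi\xi}\ge-C(\cW+\cT)\quad\text{at }\bar x.
\end{equation}
A linear change of coordinates, bounded together with its inverse, preserves $L$, A3w and the form of \eqref{MA}, and changes $\cW$ and $\cT$ by bounded factors. So in proving \eqref{Pog} we may assume that, at $\bar x$, $N$ is Euclidean, $w$ is diagonal and $\xi=e_1$. Differentiating $\log\det w=b[u]$ and using \eqref{H1}, \eqref{H2}, we get
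\begin{equation}\label{twice}
w^{ii}D_kw_{ii}=O(\cW),\qquad w^{ii}D_{11}w_{ii}=\Theta+b_{p_k}D_kw_{11}+O(\cW^2),
\end{equation}
where $\Theta=\sum_{i,j}w^{ii}w^{jj}(D_1w_{ij})^2$. For each fixed $i$, \eqref{H2} also gives
\begin{align*}
D_{ii}w_{11}-D_{11}w_{ii}&=D_{11}(A_{ii}[u])-D_{ii}(A_{11}[u])\\
&=D_{p_k}A_{ii}\,D_kw_{11}-D_{p_k}A_{11}\,D_kw_{ii}\\
&\qquad+D_{p_1p_1}A_{ii}\,w_{11}^2-D_{p_ip_i}A_{11}\,w_{ii}^2+O(\cW).
\end{align*}
By A3w, $D_{p_1p_1}A_{ii}\ge0$ for $i\ne1$. Multiplying by $w^{ii}$, summing and using \eqref{twice}, we obtain
$$Lw_{11}\ge\Theta-C\cW(\cW+\cT).$$
Next, $D_iw_{11}=D_1w_{1i}+O(\cW)$, so that $(D_iw_{11})^2\le2(D_1w_{1i})^2+C\cW^2$. Using this for $i\neq1$, we have
$$w_{11}^{-1}\sum_iw^{ii}(D_iw_{11})^2\le\Theta+C\cW\cT.$$
Since $w_{11}\ge c\cW$, these two inequalities imply \eqref{Pog}.

Fourth derivatives of $u$ enter $LV$ only through $w^{ij}D_{ij}u_{\xi\xi}$. By the twice differentiated equation, this agrees almost everywhere with a continuous function, and the calculation above refers to that representative. Consequently $LV(\bar x)\le0$, by the strong maximum principle for $W^{2,n}$ functions \cite[Theorem 9.6]{GT}. From \eqref{Pog}, \eqref{H3} and Lemma \ref{Lbarrier}, we then have at $\bar x$
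$$0\ge(2\kappa-C)\cW+(c\Lambda-C-C\kappa)\cT-C\Lambda.$$
Choosing first $\kappa$ and then $\Lambda$ large, we conclude that $\cW(\bar x)\le C$.

\smallskip
\emph{Case 2: $\bar x\in\partial\Omega$.} Since the tangent space and $\beta$ are orthogonal for both $w$ and $N$, we may take $\xi$ either parallel to $\beta$ or tangential. In the first event, $c\cW\le w_{\xi\xi}=\chi\,\beta\cdot\gamma/|\beta|^2\le C\chi$.

In the second, we differentiate the boundary condition twice to get $D_{\xi\xi}(G[u])=\chi D_{\xi\xi}\phi$. This is $O(\cW)$, because $\chi=|w\beta|$. Then \eqref{H2} and \eqref{G} give
$$D_\beta w_{\xi\xi}\le-c|w\xi|^2+C\cW,\qquad\text{whence}\qquad D_\beta\log w_{\xi\xi}\le-c\cW+C.$$
By \eqref{H1} and \eqref{chi}, the other terms of $V$ have derivatives $O(1+\chi)$ in the direction $\beta$. Therefore
$$0\le D_\beta V(\bar x)\le-c\cW+C(1+\chi).$$

In every case \eqref{Mbound} holds, and with \eqref{chibound} it gives $M\le C$.
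\end{proof}

\section{Proof of the existence theorem}\label{S4}

Extend $f$ and $f^*$ to positive $C^2$ functions on $\R^n$, so that $B\in C^2(\cU)$. We recall two standard facts about admissible solutions of \eqref{MA}, valid for $\partial\Omega\in C^4$, $A,\log B\in C^2$ and $G\in C^3$.

\begin{itemize}
\item[{\bf (R)}] \emph{If $u\in C^{2,\alpha}(\bar\Omega)$ for some $\alpha\in(0,1)$, then $u\in C^3(\bar\Omega)\cap W^{4,n}_{\rm loc}(\Omega)$.}
\item[{\bf (H)}] \emph{If $u\in C^3(\bar\Omega)$ satisfies $cI\le w\le CI$ in $\Omega$ and $\beta\cdot\gamma\ge c$ on $\partial\Omega$, then $|u|_{2,\alpha;\Omega}\le C'$. Here $\alpha\in(0,1)$ and $C'$ depend only on $c$, $C$, $\Omega$, $\cK$ and the norms of $A$, $\log B$ and $G$ near $\cK$.}
\end{itemize}

Fact (R) belongs to the linear theory, since the boundary condition is oblique by \eqref{chi}. One applies the Schauder estimates \cite[Chapter 6]{GT} to difference quotients, taken tangentially near the flattened boundary, and recovers the remaining third derivative from the equation. Then \cite[Theorem 9.19]{GT} applies to the equation for $D_ku$. Fact (H) is the estimate of Lieberman and Trudinger \cite{LT86} for concave, uniformly elliptic equations with oblique boundary conditions. It is used in the same way in \cite[Section 4]{TW} and \cite[Section 3]{JT18}.

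Write $\rho[u]=f^*(Tu)|\det DTu|$. By Lemma \ref{Ldiffeo},
\begin{equation}\label{mass2}
\int_\Omega\rho[u]=\int_{\Omega^*}f^*\quad\text{for every admissible }u.
\end{equation}

\begin{lemma}\label{Lopen}
Let $u\in C^3(\bar\Omega)$ be admissible and $0<\alpha<1$. If $\tilde f$ is sufficiently close to $\rho[u]$ in $C^\alpha(\bar\Omega)$ and $\int_\Omega\tilde f=\int_{\Omega^*}f^*$, then $\tilde f=\rho[\tilde u]$ for some admissible $\tilde u\in C^{2,\alpha}(\bar\Omega)$.
\end{lemma}

\begin{proof}
The functions satisfying \eqref{open} form an open subset of the hyperplane $\{\tilde u(x_0)=a\}$ in $C^{2,\alpha}(\bar\Omega)$. For such $\tilde u$ and $r\in\R$, put
$$\Phi(\tilde u,r)=\big(\rho[\tilde u]+r,\ G[\tilde u]|_{\partial\Omega}\big)\in C^\alpha(\bar\Omega)\times C^{1,\alpha}(\partial\Omega).$$
This mapping is $C^1$, because $\rho[\tilde u]$ is a $C^2$ function of the two-jet of $\tilde u$ and $G\in C^3$. If $\Phi(\tilde u,r)=(\tilde f,0)$, then $\tilde u$ is admissible and $r=0$ by \eqref{mass2}. So by the inverse function theorem it is enough to show that the derivative $\Phi'$ at $(u,0)$ is invertible.

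A variation $v$ of $u$ produces the variation $Y_pDv+Y_uv=(DTu)X$ of $Tu$, where
$$X=w^{-1}(Dv+v\,EY_u).$$
To first order this is the effect of composing $Tu$ with the flow of $X$. Accordingly, with $\rho=\rho[u]$, the formula for the derivative of a determinant and \eqref{chi} give
$$\Phi'(v,r)=\big(\dv(\rho X)+r,\ \chi\,X\cdot\gamma\big).$$
The part acting on $v$ is a linear elliptic operator with $C^\alpha$ coefficients, together with the oblique boundary operator $\beta\cdot Dv+G_uv$. On $C^{2,\alpha}(\bar\Omega)$ it is Fredholm of index zero, since a change of the zero order terms makes it invertible \cite[Theorem 6.31]{GT}. Imposing $v(x_0)=0$ and adding the unknown $r$ preserves the index. It remains to prove that $\Phi'$ is injective.

Suppose $\Phi'(v,r)=0$ and $v(x_0)=0$. Integration over $\Omega$ gives $r=0$, and then $\int_\Omega\rho X\cdot D\eta=0$ for every Lipschitz function $\eta$. As in the proof of \cite[Theorem 8.1]{GT}, take $\eta=v^+/(v^++\epsilon)$ with $\epsilon>0$. In terms of $\ell=\log(1+v^+/\epsilon)$, we get
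$$\int_\Omega\rho\,w^{ij}D_i\ell\,D_j\ell=-\int_\Omega\rho\,\eta\,w^{ij}(EY_u)_iD_j\ell.$$
Since $0\le\eta\le1$, this bounds $D\ell$ in $L^2(\Omega)$ independently of $\epsilon$. If $v$ changed sign, $\ell$ would vanish on a fixed open set, and the Poincar\'e inequality would bound $\ell$ in $L^2(\Omega)$. This is impossible, because $\ell\to\infty$ on $\{v>0\}$ as $\epsilon\to0$. So $v$ has one sign. As it vanishes at the interior point $x_0$, the strong maximum principle gives $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th}]
Let $u_0$ be given by Lemma \ref{Linitial}. Approximate $\rho[u_0]$ in $C^1(\bar\Omega)$ by a positive function $f_0\in C^2(\bar\Omega)$ with the same integral, and consider the equations
\begin{equation}\label{path}
\rho[u]=(1-t)f_0+tf,\qquad0\le t\le1.
\end{equation}
By \eqref{mass} and \eqref{mass2}, each right hand side has integral $\int_{\Omega^*}f^*$. Each equation has the form \eqref{MA}, with $\log B$ bounded in $C^2$ near $\cK$ uniformly in $t$. Let $\mathcal S$ be the set of $t$ for which \eqref{path} has an admissible solution in $C^3(\bar\Omega)$.

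By Lemma \ref{Lopen} and (R), we have $0\in\mathcal S$ if $f_0$ is close enough to $\rho[u_0]$, and $\mathcal S$ is open in $[0,1]$. By (R), Lemmas \ref{Loblique} and \ref{LC2}, and (H), the solutions for $t\in\mathcal S$ are uniformly bounded in $C^{2,\alpha}(\bar\Omega)$ for some $\alpha>0$. Their one-jets lie in $\cK$ and they satisfy $w\ge cI$. Hence their limits in $C^2(\bar\Omega)$ are admissible solutions, which belong to $C^3(\bar\Omega)$ by (R). So $\mathcal S$ is also closed, and $1\in\mathcal S$.

By Lemma \ref{Ldiffeo}, the solution $u$ for $t=1$ solves \eqref{BVP}, has range in $J\subset J_0$, and $Tu$ is a diffeomorphism of $\bar\Omega$ onto $\bar\Omega^*$. This diffeomorphism is of class $C^2$, since $u\in C^3(\bar\Omega)$.
\end{proof}

\begin{remark}
Condition A3w is used only in Lemma \ref{Lbarrier} and in \eqref{Pog}. In particular, the initial function \eqref{u0} and the local solvability in Lemma \ref{Lopen} do not depend on it.
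\end{remark}

\begin{remark}
Theorem \ref{Th} applies to the near field reflection and refraction problems for parallel beams in \cite[Section 4]{JT18}, under the conditions given there for A3w and A5. Each height $a$ allowed in the theorem gives a smooth reflecting or refracting surface through the point $(x_0,a)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{C} Caffarelli, L.A.: Boundary regularity of maps with convex potentials II. Ann. of Math. \textbf{144}, 453--496 (1996)

\bibitem{CNS} Caffarelli, L., Nirenberg, L., Spruck, J.: The Dirichlet problem for nonlinear second-order elliptic equations I. Monge-Amp\`ere equation. Comm. Pure Appl. Math. \textbf{37}, 369--402 (1984)

\bibitem{D} Delano\"e, P.: Classical solvability in dimension two of the second boundary-value problem associated with the Monge-Amp\`ere operator. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{8}, 443--457 (1991)

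\bibitem{GMT} Gallou\"et, A., M\'erigot, Q., Thibert, B.: A damped Newton algorithm for generated Jacobian equations. arXiv:2101.08080 (2021)

\bibitem{GT} Gilbarg, D., Trudinger, N.S.: Elliptic partial differential equations of second order. Springer, Berlin (2001)

\bibitem{GK} Guillen, N., Kitagawa, J.: Pointwise estimates and regularity in geometric optics and other generated Jacobian equations. Comm. Pure Appl. Math. \textbf{70}, 1146--1220 (2017)

\bibitem{JT14} Jiang, F., Trudinger, N.S.: On Pogorelov estimates in optimal transportation and geometric optics. Bull. Math. Sci. \textbf{4}, 407--431 (2014)

\bibitem{JT18} Jiang, F., Trudinger, N.S.: On the second boundary value problem for Monge-Amp\`ere type equations and geometric optics. Arch. Ration. Mech. Anal. \textbf{229}, 547--567 (2018); arXiv:1707.01190

\bibitem{LT86} Lieberman, G.M., Trudinger, N.S.: Nonlinear oblique boundary value problems for nonlinear elliptic equations. Trans. Amer. Math. Soc. \textbf{295}, 509--546 (1986)

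\bibitem{LT16} Liu, J., Trudinger, N.S.: On classical solutions of near field reflection problems. Discrete Contin. Dyn. Syst. \textbf{36}, 895--916 (2016)

\bibitem{MTW} Ma, X.-N., Trudinger, N.S., Wang, X.-J.: Regularity of potential functions of the optimal transportation problem. Arch. Ration. Mech. Anal. \textbf{177}, 151--183 (2005)

\bibitem{R20} Rankin, C.: Distinct solutions to generated Jacobian equations cannot intersect. Bull. Aust. Math. Soc. \textbf{102}, 462--470 (2020)

\bibitem{R21} Rankin, C.: Strict $g$-convexity for generated Jacobian equations with applications to global regularity. arXiv:2111.00448 (2021)

\bibitem{T14} Trudinger, N.S.: On the local theory of prescribed Jacobian equations. Discrete Contin. Dyn. Syst. \textbf{34}, 1663--1681 (2014)

\bibitem{T22} Trudinger, N.S.: A note on second derivative estimates for Monge-Amp\`ere type equations. arXiv:2204.01039 (2022)

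\bibitem{TW} Trudinger, N.S., Wang, X.-J.: On the second boundary value problem for Monge-Amp\`ere type equations and optimal transportation. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8}, 143--174 (2009)

\bibitem{U} Urbas, J.: On the second boundary value problem for equations of Monge-Amp\`ere type. J. Reine Angew. Math. \textbf{487}, 115--124 (1997)

\bibitem{ZZ} Zhang, H., Zhang, Y.: Flux-matched Poisson iteration for generated Jacobian equations: local convergence and spectral Galerkin approximation. arXiv:2611.06153 (2026)

\end{thebibliography}

\end{document}
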